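\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\hd}{\widehat d}
\newcommand{\Sclose}{\widehat{\mathcal S}_{\mathrm{close}}}
\newcommand{\Smid}{\widehat{\mathcal S}_{\mathrm{middle}}}
\newcommand{\Sfar}{\widehat{\mathcal S}_{\mathrm{far}}}

\title{A One-Interval Analysis of\\ Adaptive $k$-Nearest-Neighbor Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive sampling can locate the neighbors of a query point without computing every distance. LeJeune, Baraniuk, and Heckel showed that their adaptive $k$-NN algorithm returns $k+h$ points containing the $k$ nearest neighbors, in time governed by the gaps between the distances. In this paper, we give a short proof of this theorem, for the same algorithm and at full strength. The original five-case argument is replaced by one observation: until the algorithm stops, the three distances that define the gap of one of the sampled points lie in an interval shorter than four times that point's confidence radius.
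\end{abstract}

\section{INTRODUCTION}

Many algorithms save work by replacing exact quantities with estimates and refining only those that still matter. Their running times depend on the instance, and so do the proofs that bound them. Such proofs usually split into cases according to how the estimated ranking disagrees with the true one, and the cases multiply as the algorithm keeps track of more groups of items.

We consider the \emph{adaptive $k$-NN algorithm} of \citet{lejeune2019}, which keeps track of three groups: points that appear close to the query, points that appear far from it, and $h$ points in between. Their main result, Theorem~1 of their paper, says that the algorithm succeeds with high probability and bounds its running time in terms of the gaps between the distances. We give a new proof of that result. Their lower bound for sampling algorithms is a separate statement and is not treated here.

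The strategy is as follows. Each iteration samples two points, and we look only at the one with the larger confidence radius. Its gap is the diameter of a set of three numbers: its own distance, the $k$-th smallest distance, and the $(k+1+h)$-th smallest distance. We exhibit one short interval that contains all three. Thus the radius exceeds a quarter of the gap, and this can happen only a limited number of times for each point. The argument never asks which group a point truly belongs to. Its only outside ingredients are Hoeffding's inequality and balanced search trees.

\section{RELATED WORK ON LUCB ANALYSES}

Finding nearest neighbors by sampling coordinates adaptively, and computing a distance exactly once sampling it has become too costly, goes back to \citet{bagaria2018}. The sampling rule studied here descends from the LUCB algorithm of \citet{kalyanakrishnan2012}. The middle group comes from the Hamming-LUCB algorithm of \citet{heckel2018}; \citet{roychaudhuri2019} use three groups as well.

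The proof of \citet{lejeune2019} follows that of \citet{heckel2018} and, like the original analysis of LUCB, fixes a threshold halfway between two true values. It defines three kinds of ``bad'' points and shows by contradiction, in five cases, that one of the two sampled points is bad. A further argument shows that a well-sampled point is not bad. Lemma~\ref{lem:key} below replaces all of these steps.

Most related to our proof is that of \citet{jiang2017} for exact top-$k$ identification, which corresponds to $h=0$. They charge each round to the less sampled of the two candidates and show that its radius is at least an eighth of its gap. We take this charging scheme from them; attention to the widest candidate also underlies the algorithms of \citet{gabillon2012} and \citet{chen2014}, and \citet{reda2021} prove a related inequality between gaps and widths. The proof of \citet{jiang2017} has three cases, according to the true ranks of the candidates. In contrast, ours has no cases and covers every $h$. Bounding an order statistic by counting points is also a familiar step, and occurs inside the cases of \citet{lejeune2019}. What we believe to be new is the single interval to which we apply it.

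\section{PROBLEM STATEMENT}

We are given a query $\mathbf x\in\mathbb R^m$ and points $\mathcal X=\{\mathbf x_1,\dots,\mathbf x_n\}\subset\mathbb R^m$, all of $\ell_\infty$-norm at most $1/2$. Let
\[
d_i=\frac1m\|\mathbf x-\mathbf x_i\|_2^2\in[0,1].
\]
For the analysis, label the points so that $d_1\le\dots\le d_n$. Given integers $k\ge1$ and $h\ge0$ with $k+h<n$, and $\delta\in(0,1)$, the task is to return $k+h$ points that contain the $k$ nearest neighbors, with probability at least $1-\delta$. If $d_k=d_{k+1}$, any $k$ points with distances $d_1,\dots,d_k$ count as the nearest neighbors. Arithmetic operations, drawing a random index, and reading a coordinate have unit cost. Logarithms are natural.

\section{THE ADAPTIVE $k$-NN ALGORITHM}

A \emph{sample} of point $i$ is the value $([\mathbf x_i]_j-[\mathbf x]_j)^2$ at an independent, uniformly random coordinate $j$. It lies in $[0,1]$ and has mean $d_i$. The algorithm stores the number $T_i$ of samples taken from point $i$, their average $\hd_i$, and a confidence radius $\alpha_i=\alpha(T_i)$. When $T_i$ reaches $m$, it computes $d_i$ exactly, and from then on $\hd_i=d_i$ and $\alpha_i=0$. Accordingly, we set $\alpha(u)=0$ for $u\ge m$.

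For the remaining radii, define for real $u\ge1$
\[
\ell(u)=\log\frac{2n(1+\log u)}{\delta}.
\]
This function is increasing, with $\ell(u)\ge\log4>1$ and $\ell'(u)\le1/u$. We allow any radii such that, for a constant $C$,
\begin{equation}\label{eq:radius}
\frac{2\ell(u)}{u}\le\alpha(u)^2\le\frac{C\ell(u)}{u}\qquad(1\le u<m).
\end{equation}
Both explicit choices of \citet{lejeune2019} satisfy this with $C=16$ (see Section~\ref{sec:radii}).

\medskip
\noindent\textbf{Algorithm 1: Adaptive $k$-NN} \citep{lejeune2019}
\begin{enumerate}
\item Sample every point once.
\item Order the points by increasing $\hd_i$. Let $\Sclose$ be the first $k$, $\Smid$ the next $h$, and $\Sfar$ the rest. Set
\[
q_1=\argmax_{i\in\Sclose}\,(\hd_i+\alpha_i),\qquad
q_2=\argmin_{i\in\Sfar}\,(\hd_i-\alpha_i),\qquad
b_2=\argmax_{i\in\Smid\cup\{q_2\}}\alpha_i .
\]
\item Return $\widehat{\mathcal S}=\Sclose\cup\Smid$ if the termination condition holds:
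\begin{equation}\label{eq:stop}
\hd_{q_1}+\alpha_{q_1}\le\hd_{q_2}-\alpha_{q_2}.
\end{equation}
\item Otherwise, sample each of $q_1$ and $b_2$ whose counter is below $m$, and go to step 2.
\end{enumerate}
Ties may be broken arbitrarily. We have made explicit two conventions that are implicit in the original: the test \eqref{eq:stop} uses indices computed from the current estimates, and an exact distance is never overwritten. An \emph{iteration} is a pass that reaches step 4.

\subsection{Computational Cost of Each Iteration}\label{sec:cost}

\citet{lejeune2019} implement an iteration in time $O(\log n)$ with seven heaps. One red-black tree, ordered by $\hd_i$, also suffices. At each node, store the size of its subtree and the points of that subtree with the largest $\hd_i+\alpha_i$, the smallest $\hd_i-\alpha_i$, and the largest $\alpha_i$. These fields are determined in constant time by the node and its two children, so insertions and deletions cost $O(\log n)$ \citep[Theorem~14.1]{cormen2009}. Each of the three groups is a range of ranks, hence a union of $O(\log n)$ subtrees and single nodes. Thus step 2 costs $O(\log n)$, as does deleting and reinserting the sampled points in step 4.

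An exact computation costs $O(m)$ and happens at most once per point, after $m$ samples of that point, so it adds only a constant cost per sample. Including the $n$ initial insertions, a run with $R$ iterations takes time
\begin{equation}\label{eq:cost}
O\big((n+R)\log n\big).
\end{equation}

\subsection{Guarantees of the Adaptive $k$-NN Algorithm}

Define the \emph{gap} of point $i$ as the diameter of the set $\{d_i,d_k,d_{k+1+h}\}$, that is,
\[
\Delta_i=\max(d_i,d_{k+1+h})-\min(d_i,d_k)\in[0,1].
\]

\begin{theorem}[{\citealp[Theorem~1]{lejeune2019}}]\label{thm:main}
For any $\mathbf x$ and $\mathcal X$, with probability at least $1-\delta$, Algorithm~1 returns $k+h$ points containing the $k$ nearest neighbors and runs in time
\begin{equation}\label{eq:main}
O\Big(\log n\sum_{i=1}^n\min\big(\Delta_i^{-2}\,\ell(\Delta_i^{-2}),\,m\big)\Big).
\end{equation}
Here a term with $\Delta_i=0$ is read as $m$, and the implied constant depends only on $C$.
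\end{theorem}

Note that $\ell(\Delta_i^{-2})$ is logarithmic in $n/\delta$ and doubly logarithmic in the gap. Absorbing this factor and $\log n$ into $\widetilde O$, and writing $\Delta_{i,j}=d_i-d_j$, we obtain from \eqref{eq:main} the bound in its original form:
\[
\widetilde O\bigg(\sum_{i=1}^k\min(\Delta_{i,k+1+h}^{-2},m)
+\sum_{i=k+1+h}^n\min(\Delta_{k,i}^{-2},m)
+h\min(\Delta_{k,k+1+h}^{-2},m)\bigg).
\]

\section{PROOF OF THEOREM~\ref{thm:main}}

By \eqref{eq:cost}, it is enough to check the output and to count the iterations. We start with the standard fact that the confidence intervals are valid, proved in Section~\ref{sec:conf}.

\begin{lemma}\label{lem:conf}
With probability at least $1-\delta$, we have $d_i\in[\hd_i-\alpha_i,\hd_i+\alpha_i]$ for all $i$ throughout the run.
\end{lemma}

Assume from now on that this event occurs. The rest of the proof is deterministic.

We first check the output. When \eqref{eq:stop} holds, all $i\in\Sclose$ and $j\in\Sfar$ satisfy
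\[
d_i\le\hd_{q_1}+\alpha_{q_1}\le\hd_{q_2}-\alpha_{q_2}\le d_j .
\]
Every discarded point is therefore at least as far from $\mathbf x$ as each of the $k$ points of $\Sclose$, so $\widehat{\mathcal S}$ contains the $k$ nearest neighbors.

We next count the iterations. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that \eqref{eq:stop} fails, and let $p$ be whichever of $q_1$ and $b_2$ has the larger radius. Then $\Delta_p<4\alpha_p$.
\end{lemma}

\begin{proof}
Let $W=\{q_1\}\cup\Smid\cup\{q_2\}$. By the choice of $b_2$, the point $p$ has the largest radius in $W$. Consider the interval
\[
I=\big[\hd_{q_1}-\alpha_p,\ \hd_{q_2}+\alpha_p\big].
\]
Since \eqref{eq:stop} fails, $\hd_{q_2}-\hd_{q_1}<\alpha_{q_1}+\alpha_{q_2}\le2\alpha_p$, so $I$ is shorter than $4\alpha_p$.

The estimates of the points of $W$ lie between $\hd_{q_1}$ and $\hd_{q_2}$, so $I$ contains all their confidence intervals. In particular, $d_p\in I$. As $q_1$ has the largest upper confidence bound in $\Sclose$, all $k+1+h$ points of $\Sclose\cup W$ have distance at most $\max I$. As $q_2$ has the smallest lower confidence bound in $\Sfar$, all $n-k+1$ points of $W\cup\Sfar$ have distance at least $\min I$. Hence
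\[
\min I\le d_k\le d_{k+1+h}\le\max I .
\]
Thus $I$ contains $\{d_p,d_k,d_{k+1+h}\}$, whose diameter is $\Delta_p$.
\end{proof}

Label each iteration by the pair $(p,T_p)$, taken before sampling. Lemma~\ref{lem:key} gives $\alpha(T_p)>0$, so $T_p<m$ and the iteration increments $T_p$. No label is therefore used twice, and the number of iterations satisfies
\begin{equation}\label{eq:count}
R\le\sum_{i=1}^n\#\{u\ge1:\ 4\alpha(u)>\Delta_i\}.
\end{equation}
The terms of this sum are bounded by a short calculation, given in Section~\ref{sec:invert}.

\begin{fact}\label{fact:invert}
For $\Delta\in[0,1]$, the number of integers $u\ge1$ with $4\alpha(u)>\Delta$ is $O\big(\min(\Delta^{-2}\ell(\Delta^{-2}),m)\big)$.
\end{fact}

Each term of the sum in \eqref{eq:main} is at least $1$, so by \eqref{eq:count} and Fact~\ref{fact:invert}, $n+R$ is at most a constant times that sum. Substituting into \eqref{eq:cost} proves the theorem. \qed

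\appendix
\section{PROOFS OF LEMMAS AND FACTS}

\subsection{Proof of Lemma~\ref{lem:conf}}\label{sec:conf}

This is the usual argument by geometric blocks \citep{jamieson2014,kaufmann2016}, included to keep the paper self-contained. We use the maximal form of Hoeffding's inequality \citep[Section~2]{hoeffding1963}: if $Z_1,Z_2,\dots$ are independent with values in $[0,1]$ and $S_u=\sum_{t\le u}(Z_t-\mathbb E Z_t)$, then for $s>0$,
\[
\mathrm P\Big[\max_{u\le N}|S_u|\ge s\Big]\le2e^{-2s^2/N}.
\]
Draw an infinite sequence of samples of each point in advance, and let the algorithm read it in order. Fix a point, and let $S_u$ be the centered sum of its first $u$ samples. Its interval can fail only at a count $u<m$. If it fails at a count $u\in[2^j,2^{j+1})$, then \eqref{eq:radius} gives
\[
|S_u|>u\,\alpha(u)\ge\sqrt{2^{j+1}\ell(2^j)}.
\]
Taking $N=2^{j+1}$, this happens for some such $u$ with probability at most $2e^{-2\ell(2^j)}$. Summing over the blocks and the $n\ge2$ points bounds the failure probability by
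\[
\frac{\delta^2}{2n}\sum_{j\ge0}\frac1{(1+j\log2)^2}
\le\frac{\delta^2}{2n}\Big(1+\frac1{\log2}\Big)<\delta .
\]

\subsection{Proof of Fact~\ref{fact:invert}}\label{sec:invert}

If $4\alpha(u)>\Delta$, then $u<m$, which settles $\Delta=0$. For $\Delta>0$, put $B=32C\Delta^{-2}$. Since $\ell$ is increasing and $\ell'\le1/B$ on $[B,\infty)$, we have $\ell(u)\le\ell(B)+u/B$. By \eqref{eq:radius},
\[
u<\frac B2\,\ell(u)\le\frac B2\,\ell(B)+\frac u2 ,
\]
so $u<B\ell(B)$. Finally, $\ell(B)\le\ell(\Delta^{-2})+\log(32C)=O(\ell(\Delta^{-2}))$.

\subsection{The Original Confidence Radii}\label{sec:radii}

\citet{lejeune2019} take $\alpha(u)^2=2\beta(u)/u$, where $\delta'=\delta/n$ and $\beta$ is one of
\begin{align*}
\beta_1(u)&=\log(1/\delta')+3\log\log(1/\delta')+1.5\log(1+\log u) &&(\delta<0.05),\\
\beta_2(u)&=2\log\big(125\log(1.12u)/\delta'\big) &&(\delta<1).
\end{align*}
From $\log2\le\log\log(1/\delta')\le\log(1/\delta')$ we get $\ell\le\beta_1\le4\ell$. From
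\[
2(1+\log u)\le125\log(1.12u)\le125(1+\log u)
\]
and $\ell\ge\log4$ we get $2\ell\le\beta_2\le2\ell+2\log62.5\le8\ell$. Both choices therefore satisfy \eqref{eq:radius} with $C=16$.

\end{document}
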